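\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\operatorname{\mathbb{E}}\left[#1\right]}
\newcommand{\Prob}[1]{\operatorname{\mathbb{P}}\left[#1\right]}
\newcommand{\Law}[1]{\mathcal{L}\left(#1\right)}
\newcommand{\Cut}[1]{\mathcal{C}_{#1}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Semiconcavity and the Lindeberg theorem for empirical Fr\'echet means
on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

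\begin{abstract}
We give a short proof of the Kendall--Le central limit theorem for local
empirical Fr\'echet means of independent, not necessarily identically
distributed, random points of a complete Riemannian manifold. Since squared
distance is semiconcave, a local minimizer of the empirical energy can be
located using the integral of a Taylor remainder in place of a supremum of
Hessians, and Fubini's theorem then does the rest. The only smoothness required
is a second-order expansion of the aggregate energy function, so the result is
more general than the original. An example shows that the original covariance
formula depends on a cut-locus condition which is tacit in the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{Frechet} showed how to average points which cannot be added: a mean of a
random point \(X\) of a metric space is a minimizer of
\(x\mapsto\E{\tfrac12\dist(x,X)^2}\). The geometry of such means on Riemannian
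manifolds was studied by \citet{Karcher} and \citet{Kendall}, and their
large-sample theory for identically distributed data by \citet{Ziezold} and
\citet{BP03,BP05}. \citet[Theorem~4]{KL} dispensed with identical distribution.
Under a condition of Lindeberg type, their theorem approximates the law of any
consistent local empirical Fr\'echet mean, suitably rescaled, by a normal law
which may vary with the sample size. Our purpose is to give a short proof of
this theorem.

Two methods have been used for results of this kind. The first, which is that of
Kendall and Le, linearizes the gradient of the empirical energy. It evaluates
Hessians at points depending on the sample, and so needs a bound on the
\emph{expectation of a supremum} of Hessians. For identically distributed data
the method is quick once that bound is assumed \citep[Theorem~2.2]{BL}. However
the statement of Kendall and Le assumes only a bound on a \emph{supremum of
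expectations}, although their proof applies Markov's inequality to the supremum
itself. Their proof also calls on an estimate for moving frames, and on a
Euclidean approximation theorem which they establish by characteristic functions
and smoothing.

The second method uses empirical process theory, and tolerates data near the cut
locus \citep{EH,HLW}. \citet{Pal} shortens it by quoting
\citet[Theorem~5.23]{vdV}, whose proof rests on bracketing entropy. The work
closest to ours is that of \citet{Nakabayashi}, who already exploits the
semiconcavity of squared distance, using it to construct brackets for a Donsker
theorem. That paper allows singular Hessians, but assumes a moment of order
greater than two and a \(C^{1,\alpha}\) energy function. All these results
concern identically distributed data, and minimizers over the whole manifold or
over a fixed ball.

We use semiconcavity differently, so that no supremum over the parameter of a
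random function has to be estimated. Section~\ref{sec:basic} sets out notation
and proves the semiconcavity. Section~\ref{sec:euclid} contains the key
observation, Lemma~\ref{lem:locate}: if a semiconcave function is close to a
quadratic \emph{on average} over a ball, then the gradient of the quadratic is
small at every local minimizer in the concentric ball of half the radius.
Averages commute with expectations, so it is enough to estimate the empirical
energy at one deterministic point at a time. Section~\ref{sec:clt} does this
(Theorem~\ref{thm:general}), and the theorem of Kendall and Le
(Theorem~\ref{thm:KL}) follows from Taylor's formula, with the supremum outside
the expectation as they state it. The only limit theorem for sums quoted in the
proof is the classical one-dimensional theorem of Lindeberg.

One hypothesis has to be made explicit. Kendall and Le treat the Hessian of
\(\tfrac12\dist(\cdot,X_i)^2\) as existing throughout a fixed ball about the
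mean. Theorem~\ref{thm:KL} records a weaker form of this as Condition~0. With no
such condition their statement is false on the circle, because of a phenomenon
analysed by \citet{HH}; this is among the examples which end the paper.
Theorem~\ref{thm:general} does not need the condition.

Several ingredients are old. Semiconcavity of distance functions is well known
\citep{MM}. That convexity can replace smoothness in the asymptotics of
minimizers is the theme of \citet{Haberman} and \citet{Niemiro}, and of
\citet{Brunel} on manifolds. Lemma~\ref{lem:locate} is an \(L^1\) relative of
the fact that convergence of convex functions forces convergence of their
gradients (\citealp[Theorem~25.7]{Rockafellar}; see \citealp[Section~6]{DDP},
for a quantitative form). Lemmas~\ref{lem:sum} and~\ref{lem:normal} are routine
uses of symmetrization and of subsequences, and the weighted integral
\eqref{eq:J} stands in for the familiar decomposition into dyadic shells. Our
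contribution is the way these are combined, and the resulting generality of
Theorem~\ref{thm:general}.

\section{Notation and basic geometry}\label{sec:basic}

Let \(\M\) be a complete connected Riemannian manifold of dimension \(d\), and
let \(\Cut{x}\) be the cut locus of \(x\). Fix \(\oo\in\M\), identify
\(T_\oo\M\) with \(\R^d\), and write \(\Exp=\Exp_\oo\) and
\(B(t)=\{v\in\R^d:|v|<t\}\). By \(\Exp^{-1}(y)\) we mean a shortest preimage of
\(y\), chosen measurably when \(y\in\Cut{\oo}\). Set
\[
 f_y(v)\;=\;\tfrac12\dist(\Exp v,y)^2\,.
\]
Recall that \(\dist^2\) is smooth near any pair \((x,y)\) with
\(y\notin\Cut{x}\), and that \(\nabla f_y(0)=-\Exp^{-1}(y)\) for
\(y\notin\Cut{\oo}\). Across the cut locus smoothness is lost, but a one-sided
bound survives.

\begin{lemma}\label{lem:concave}
There are constants \(r>0\) and \(C\geq1\) such that, for every \(y\in\M\) and
with \(K=C(1+\dist(\oo,y))\), the function \(f_y(v)-K|v|^2\) is concave on
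\(B(r)\), and \(|f_y(v)-f_y(0)|\leq K|v|\) there.
\end{lemma}

\begin{proof}
Take \(r\leq1\) so small that \(\dist^2\) is smooth on
\(\ball(\oo,3r)\times\ball(\oo,3r)\). The second assertion follows from the
triangle inequality. For \(\dist(\oo,y)\leq2r\) and \(|v|\leq r\) the Hessians
of \(f_y\) are uniformly bounded, by compactness. For \(\dist(\oo,y)>2r\), a
minimal geodesic from \(\Exp v\) to \(y\) crosses the sphere
\(\Sigma=\{z:\dist(\oo,z)=2r\}\), and so
\[
 f_y(v)\;=\;\min_{z\in\Sigma}\;\tfrac12\bigl(\dist(\Exp v,z)+\dist(z,y)\bigr)^2\,.
\]
On the compact set where \(|v|\leq r\) and \(z\in\Sigma\), the function
\(\dist(\Exp v,z)\) is at least \(r\), hence smooth. The functions under the
minimum therefore have Hessians in \(v\) bounded by a fixed multiple of
\(1+\dist(\oo,y)\). For large \(C\) they all become concave on subtracting
\(K|v|^2\), and a minimum of concave functions is concave.
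\end{proof}

Our \emph{standing assumptions} are those of Kendall and Le.
\begin{itemize}
\item The \(\M\)-valued random variables \(X_1,X_2,\ldots\) are independent,
with \(\E{\dist(\oo,X_i)^2}<\infty\) and \(\Prob{X_i\in\Cut{\oo}}=0\).
\item The point \(\oo\) is a \emph{local Fr\'echet mean} of each \(X_i\), that
is, a local minimizer of \(x\mapsto\E{\dist(x,X_i)^2}\).
\item The random point \(x_n\) is a \emph{local empirical Fr\'echet mean}, that
is, a measurably chosen local minimizer of
\(x\mapsto\sum_{i=1}^n\dist(x,X_i)^2\), and \(x_n\to\oo\) in probability.
\end{itemize}
Sums and maxima over \(i\) will always run from \(1\) to \(n\). The
\emph{aggregate energy function} is
\(\phi_n(x)=\sum_i\E{\tfrac12\dist(x,X_i)^2}\). We write
\[
 Y_i=\Exp^{-1}(X_i)\,,\qquad
 s_n^2=2\phi_n(\oo)=\sum_i\E{|Y_i|^2}\,,\qquad
 S_n=\frac1{s_n}\sum_iY_i\,,
\]
and \(V_n\) for the covariance matrix of \(S_n\); our hypotheses will ensure
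that \(s_n>0\) for large \(n\). The \emph{Lindeberg condition} is
\begin{equation}\label{eq:lindeberg}
 \frac1{s_n^2}\sum_i\E{|Y_i|^2\;;\;|Y_i|^2>\varepsilon s_n^2}\;\to\;0
 \qquad\text{for each }\varepsilon>0\,.
\end{equation}

Put \(K_i=C(1+|Y_i|)\). Lemma~\ref{lem:concave} and dominated convergence show
that \(\E{f_{X_i}(v)}\) has gradient \(-\E{Y_i}\) at its local minimizer
\(v=0\). Hence \(\E{Y_i}=0\) and \(\E{|S_n|^2}=\operatorname{trace}V_n=1\). For
\(v\in B(r)\) the remainders
\(q_i(v)=f_{X_i}(v)-f_{X_i}(0)+\langle Y_i,v\rangle\) almost surely satisfy
\begin{equation}\label{eq:q}
 |q_i(v)|\leq2K_i|v|\,,\qquad
 q_i(v)\leq K_i|v|^2\,,\qquad
 \sum_i\E{q_i(v)}=\phi_n(\Exp v)-\phi_n(\oo)\,.
\end{equation}
The middle inequality holds because the concave function \(q_i(v)-K_i|v|^2\)
vanishes at \(0\) together with its gradient.

Finally, laws on \(\R^d\) are compared in the truncated Wasserstein distance
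\[
 \widetilde W_1(\mu,\nu)\;=\;
 \inf\bigl\{\E{1\wedge|U-U'|}:\Law{U}=\mu,\ \Law{U'}=\nu\bigr\}\,,
\]
which metrizes weak convergence \citep[Chapter~7]{Villani}. Matrices carry the
operator norm; the hypotheses below do not depend on this choice.

\section{A Euclidean digression}\label{sec:euclid}

We need three lemmas which involve no geometry. The first is deterministic, and
takes the place of linearization of the gradient.

\begin{lemma}\label{lem:locate}
Let \(F(u)=\tfrac12\langle Au,u\rangle-\langle S,u\rangle+R(u)\) on \(B(2T)\),
where \(A\) is a symmetric matrix and \(S\in\R^d\). Suppose that
\(F(u)-\Lambda|u|^2\) is concave for some \(\Lambda\geq0\), and that \(F\) has a
local minimum at \(a\in B(T)\). If \(\overline R\) is the average of \(|R|\)
over \(B(2T)\), then
\[
 \frac{|Aa-S|}{T}\;\leq\;12\,\delta\,(\Lambda+\|A\|)
 +\Bigl(\frac2\delta\Bigr)^{d+1}\frac{\overline R}{T^2}
 \qquad\text{for }0<\delta\leq\tfrac14\,.
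\]
\end{lemma}

\begin{proof}
Let \(|h|\leq T/2\). The function \(g(t)=F(a+th)-\Lambda t^2|h|^2\) is concave
on \([-2,2]\). For small \(t>0\) we have \(F(a)\leq F(a-th)\), and therefore
\[
 g(2)-g(1)\;\leq\;\frac{g(0)-g(-t)}{t}\;\leq\;\Lambda t|h|^2\,.
\]
Letting \(t\downarrow0\) gives \(F(a+2h)-F(a+h)\leq3\Lambda|h|^2\). On
substituting the formula for \(F\),
\[
 \langle Aa-S,h\rangle\;\leq\;3(\Lambda+\|A\|)|h|^2+|R(a+h)|+|R(a+2h)|\,.
\]
Choose a unit vector \(e\) with \(\langle Aa-S,e\rangle=|Aa-S|\), and average
over \(h\) uniform in the ball of centre \(\delta Te\) and radius \(\delta T\).
Here \(|h|\leq2\delta T\leq T/2\), while \(a+h\) and \(a+2h\) lie in \(B(2T)\)
and have densities at most \((2/\delta)^d/\vol B(2T)\). Thus
\[
 \delta T\,|Aa-S|\;\leq\;12(\Lambda+\|A\|)\delta^2T^2+2(2/\delta)^d\,\overline R\,,
\]
and it remains to divide by \(\delta T^2\).
\end{proof}

The second lemma will bound the random part of the remainder at a single point.

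\begin{lemma}\label{lem:sum}
If \(\xi_1,\ldots,\xi_n\) are independent integrable real random variables, then
\[
 \E{\Bigl|\sum_i(\xi_i-\E{\xi_i})\Bigr|}\;\leq\;
 2\,\Bigl(\E{\max_i|\xi_i|}\;\sum_i\E{|\xi_i|}\Bigr)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
Introduce independent copies \(\xi_i'\) and independent fair signs
\(\sigma_i\). By Jensen's inequality and symmetry, the left-hand side is at most
\[
 \E{\Bigl|\sum_i\sigma_i(\xi_i-\xi_i')\Bigr|}
 \;\leq\;2\E{\Bigl|\sum_i\sigma_i\xi_i\Bigr|}
 \;\leq\;2\E{\Bigl(\sum_i\xi_i^2\Bigr)^{1/2}}\,.
\]
Now use \(\sum_i\xi_i^2\leq\max_i|\xi_i|\cdot\sum_i|\xi_i|\) and the
Cauchy--Schwarz inequality.
\end{proof}

The third lemma supplies the normal approximation. Lindeberg's theorem
\citep[Theorem~27.2]{Billingsley} says that if centred real variables
\(\xi_{n,i}\) are independent for each \(n\), with
\(\sum_i\mathbb{E}[\xi_{n,i}^2]\to\tau^2\) and
\(\sum_i\mathbb{E}[\xi_{n,i}^2\,;\,|\xi_{n,i}|>\varepsilon]\to0\) for each
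\(\varepsilon>0\), then \(\sum_i\xi_{n,i}\) converges weakly to \(N(0,\tau^2)\).
(For \(\tau=0\) this is just Chebyshev's inequality.) The matrices \(V_n\) need
not converge, but they do so along subsequences, and that is enough.

\begin{lemma}\label{lem:normal}
Assume \eqref{eq:lindeberg}. If \(D_n\) is a bounded sequence of deterministic
matrices and \(u_n-D_nS_n\to0\) in probability, then
\(\widetilde W_1\bigl(\Law{u_n},N(0,D_nV_nD_n^\top)\bigr)\to0\).
\end{lemma}

\begin{proof}
Since \(V_n\) has unit trace, every subsequence has a further subsequence along
which \(V_n\to V\) and \(D_n\to D\). Along it, Lindeberg's theorem applies to
\(\langle e,Y_i\rangle/s_n\) for each unit vector \(e\), so \(S_n\) converges
weakly to \(N(0,V)\) by the Cram\'er--Wold device. Then \(\Law{u_n}\) and
\(N(0,D_nV_nD_n^\top)\) both converge weakly to \(N(0,DVD^\top)\), and their
distance tends to zero.
\end{proof}

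\section{Central approximation for empirical Fr\'echet means}\label{sec:clt}

We first prove the approximation under a hypothesis on \(\phi_n\) itself, with
no reference to the Hessians of the individual squared distances.

\begin{theorem}\label{thm:general}
In addition to the standing assumptions, suppose that
\(\liminf_ns_n^2/n>0\) and that \eqref{eq:lindeberg} holds. Let \(A_n\) be
symmetric matrices, with \(\|A_n\|\) and \(\|A_n^{-1}\|\) bounded for large
\(n\), such that
\begin{equation}\label{eq:expansion}
 \varepsilon_n(\rho)\;=\;\sup_{0<|v|<\rho}\frac1{|v|^2}
 \left|\frac{\phi_n(\Exp v)-\phi_n(\oo)}{s_n^2}-\frac12\langle A_nv,v\rangle\right|
\end{equation}
satisfies \(\lim_{\rho\downarrow0}\limsup_n\varepsilon_n(\rho)=0\). Set
\(u_n=s_n\Exp^{-1}(x_n)\). Then \(u_n-A_n^{-1}S_n\to0\) in probability, and
\[
 \widetilde W_1\bigl(\Law{u_n},\,N(0,A_n^{-1}V_nA_n^{-1})\bigr)\;\to\;0\,.
\]
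\end{theorem}

\begin{proof}
We consider only large \(n\), and decrease \(r\) so that
\(\varepsilon_n(r)\leq1\). For \(u\in B(rs_n)\) write the rescaled empirical
energy as
\[
 F_n(u)\;=\;\sum_i\bigl(f_{X_i}(u/s_n)-f_{X_i}(0)\bigr)
 \;=\;\tfrac12\langle A_nu,u\rangle-\langle S_n,u\rangle+R_n(u)\,,
\]
so that \(R_n(u)=\sum_iq_i(u/s_n)-\tfrac12\langle A_nu,u\rangle\). By
\eqref{eq:q} and \eqref{eq:expansion}, the mean \(m_n(u)=\E{R_n(u)}\) satisfies
\begin{equation}\label{eq:mean}
 |m_n(u)|\;\leq\;\varepsilon_n(\rho)|u|^2
 \qquad\text{for }|u|<\rho s_n,\ \rho\leq r\,.
\end{equation}
By Lemma~\ref{lem:concave}, \(F_n(u)-\Lambda_n|u|^2\) is concave for
\(\Lambda_n=\sum_iK_i/s_n^2\). Moreover
\(\E{\Lambda_n}\leq C(n+\sqrt n\,s_n)/s_n^2\) is bounded.

First we estimate \(R_n-m_n\) at a fixed \(u\). The middle inequality of
\eqref{eq:q} implies \(|q_i(v)|\leq2K_i|v|^2-q_i(v)\). So for
\(\xi_i=q_i(u/s_n)\), \eqref{eq:q} and \eqref{eq:mean} give
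\[
 \sum_i\E{|\xi_i|}\;\leq\;\bigl(2\E{\Lambda_n}+\|A_n\|+1\bigr)|u|^2\,,\qquad
 \E{\max_i|\xi_i|}\;\leq\;\frac{2|u|}{s_n}\E{\max_iK_i}\,.
\]
Now \(\E{\max_iK_i}/s_n\to0\), because \(s_n\to\infty\) and because
\eqref{eq:lindeberg} gives
\(\E{\max_i|Y_i|^2}\leq\varepsilon s_n^2+o(s_n^2)\) for each \(\varepsilon>0\).
Lemma~\ref{lem:sum} therefore yields
\(\E{|R_n(u)-m_n(u)|}\leq\eta_n|u|^{3/2}\), where \(\eta_n\to0\) does not depend
on \(u\). Since \(|u|^{3/2}(1+|u|)^{-d-2}\) is integrable over \(\R^d\),
Fubini's theorem shows that \(\E{J_n}\to0\), where
\begin{equation}\label{eq:J}
 J_n\;=\;\int_{B(rs_n)}\frac{|R_n(u)-m_n(u)|}{(1+|u|)^{d+2}}\dd u\,.
\end{equation}

This one integral controls the remainder at all scales, including the random
scale \(T_n=1+|u_n|\). Fix \(0<\rho\leq r\). Since \(x_n\to\oo\) in probability,
the event \(2T_n\leq\rho s_n\) has probability tending to \(1\). On this event
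\(u_n\) is a local minimizer of \(F_n\) on \(B(2T_n)\). As \(1+|u|\leq3T_n\) on
that ball, the average \(\overline R_n\) of \(|R_n|\) over it satisfies
\[
 \frac{\overline R_n}{T_n^2}\;\leq\;
 4\varepsilon_n(\rho)+\frac{3^{d+2}}{\vol B(2)}\,J_n\,.
\]
Letting \(n\to\infty\) and then \(\rho\downarrow0\), we find that
\(\overline R_n/T_n^2\to0\) in probability.

For each fixed \(\delta\in(0,\tfrac14]\), Lemma~\ref{lem:locate} now gives
\[
 \frac{|A_nu_n-S_n|}{T_n}\;\leq\;12\,\delta\,(\Lambda_n+\|A_n\|)+o_{\mathbb P}(1)\,.
\]
Since \(\Lambda_n+\|A_n\|\) has bounded mean, \(\delta\) is arbitrary, and
\(\|A_n^{-1}\|\) is bounded, it follows that \(|u_n-A_n^{-1}S_n|/T_n\to0\) in
probability. Whenever this ratio is at most \(\tfrac12\) we have
\(T_n\leq2(1+|A_n^{-1}S_n|)\). As \(\E{|S_n|^2}=1\), the sequence \(T_n\) is
therefore bounded in probability. Hence \(u_n-A_n^{-1}S_n\to0\) in probability,
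and Lemma~\ref{lem:normal} completes the proof.
\end{proof}

To reach the theorem of Kendall and Le we have only to identify \(A_n\). For
\(x\notin\Cut{X_i}\) let \(H_i(x)\) be the Riemannian Hessian of
\(\tfrac12\dist(\cdot,X_i)^2\) at \(x\). For \(x\) near \(\oo\), let
\(\Pi_{x,\oo}H_i(x)\) be its parallel transport to \(\oo\) along the minimal
geodesic.

\begin{theorem}[Kendall and Le]\label{thm:KL}
In addition to the standing assumptions, suppose that:
\begin{enumerate}\setcounter{enumi}{-1}
\item the Hessians exist along short geodesics from \(\oo\): there is
\(\rho_0>0\) such that, for each \(i\) and each \(v\in B(\rho_0)\), almost
surely \(\{\Exp(tv):0\leq t\leq1\}\) does not meet \(\Cut{X_i}\);
\item \(\liminf_n\phi_n(\oo)/n>0\);
\item \(\lim_{\rho\downarrow0}\limsup_n\omega_n(\rho)=0\), where
\[
 \omega_n(\rho)\;=\;\frac1{\phi_n(\oo)}\sum_i\;\sup_{x\in\ball(\oo,\rho)}
 \E{\|\Pi_{x,\oo}H_i(x)-H_i(\oo)\|}\,;
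\]
\item \(\limsup_n\phi_n(\oo)^{-1}\sum_i\E{\|H_i(\oo)\|^2}<\infty\);
\item the matrices \(\widetilde H_n=\sum_i\E{H_i(\oo)}/(2\phi_n(\oo))\) satisfy
\(\limsup_n\|\widetilde H_n^{-1}\|<\infty\);
\item the Lindeberg condition \eqref{eq:lindeberg} holds.
\end{enumerate}
Then
\[
 \widetilde W_1\Bigl(\Law{\sqrt{2\phi_n(\oo)}\,\Exp^{-1}(x_n)},\;
 N\bigl(0,\widetilde H_n^{-1}V_n\widetilde H_n^{-1}\bigr)\Bigr)\;\to\;0\,.
\]
\end{theorem}

\begin{proof}
Take \(A_n=\widetilde H_n\). Then
\(\|A_n\|\leq s_n^{-2}\bigl(n\sum_i\E{\|H_i(\oo)\|^2}\bigr)^{1/2}\), which is
bounded by Conditions 1 and 3. Let \(|v|<\rho\) with \(\rho\) small, and put
\(\gamma(t)=\Exp(tv)\). By Condition~0 the function \(t\mapsto f_{X_i}(tv)\) is
almost surely smooth on \([0,1]\). Since \(\gamma'\) is parallel, Taylor's
formula reads
\[
 q_i(v)-\tfrac12\langle H_i(\oo)v,v\rangle\;=\;\int_0^1(1-t)
 \bigl\langle\bigl(\Pi_{\gamma(t),\oo}H_i(\gamma(t))-H_i(\oo)\bigr)v,v\bigr\rangle\dd t\,.
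\]
The points \(\gamma(t)\) are deterministic. Taking expectations, summing over
\(i\) and using \eqref{eq:q}, we obtain
\(\varepsilon_n(\rho)\leq\omega_n(\rho)/4\). So Theorem~\ref{thm:general}
applies.
\end{proof}

\begin{remark}
Conditions 1--5 are those of \citet[Theorem~4]{KL}, except that Condition~2 is
weaker: they ask that \(\omega_n(\rho)\to0\) for each small fixed \(\rho\).
Condition~0 is not in their list, but their Lemma~3 and the proof of their
Theorem~4 use the stronger property that every \(H_i\) exists throughout a fixed
ball, in order to apply the mean value theorem there.
\end{remark}

We close with some special cases. For identically distributed data with
\(0<\E{|Y_1|^2}<\infty\), the growth and Lindeberg conditions are automatic.
Taking \(A_n=A/\E{|Y_1|^2}\) in Theorem~\ref{thm:general} gives the following.

\begin{corollary}\label{cor:iid}
In addition to the standing assumptions, suppose that the \(X_i\) are
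identically distributed, that \(\phi_1(\oo)>0\), and that
\(\phi_1(\Exp v)=\phi_1(\oo)+\tfrac12\langle Av,v\rangle+o(|v|^2)\) for an
invertible symmetric matrix \(A\). Then \(\sqrt n\,\Exp^{-1}(x_n)\) converges
weakly to \(N\bigl(0,A^{-1}\operatorname{Cov}(Y_1)A^{-1}\bigr)\).
\end{corollary}

For example, let \(\M\) be the unit sphere of dimension \(d\). Let each \(X_i\)
equal \(\oo\) with probability \(\tfrac12\), and otherwise be uniform on \(\M\).
Then \(\phi_1(x)=\phi_1(\oo)+\tfrac14\dist(\oo,x)^2\), so \(\oo\) is the unique
Fr\'echet mean. On a compact space this implies that measurably chosen global
empirical means converge almost surely to \(\oo\) \citep[Theorem~2.3]{BP03}.
Thus Corollary~\ref{cor:iid} applies, with \(A=\tfrac12I\), in every dimension.

If \(d=1\) then \(H_i(x)=1\) wherever it is defined, which for each fixed \(x\)
near \(\oo\) is almost surely. So Conditions 1--5 all hold, with
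\(\omega_n(\rho)=0\) for small \(\rho\). But \(\E{H_1(\oo)}=2A\), and the
formula of Theorem~\ref{thm:KL} gives only a quarter of the true limiting
variance. Hence Condition~0 cannot be omitted. The discrepancy is the cut-locus
term of \citet{HH} and \citet{HLW}.

If \(d\geq2\) then Condition~0 holds, and \(H_i(x)\) has eigenvalues \(1\) and
\(\theta\cot\theta\), where \(\theta=\dist(x,X_i)\). The integral
\(\int_0^\pi(\theta\cot\theta)^2\sin^{d-1}\theta\dd\theta\) is finite exactly
when \(d\geq3\). For \(d=2\), therefore, Condition~3 fails although
Theorem~\ref{thm:general} applies. For \(d\geq3\) the \(H_i(x)\) are bounded in
\(L^2\) for \(x\) near \(\oo\). This gives Condition~3, and also Condition~2 by
uniform integrability and almost sure continuity at \(\oo\). Taylor's formula as
above then shows that \(\E{H_1(\oo)}=A\), so Theorem~\ref{thm:KL} applies. Yet
every ball about \(\oo\) contains the antipode of \(X_i\) with positive
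probability, and \(H_i\) is unbounded near that antipode. Condition~2 would thus
fail if its supremum were moved inside the expectation, as linearization of the
gradient over a fixed ball requires.

\end{document}
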